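\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\Bbbk}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pp}[1]{{#1}^{\{p\}}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Restricted Poisson structures via Rees algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Bao--Ye--Zhang existence theorem for restricted structures on polynomial Poisson algebras, in which the $p$-map is defined by a single formula. We also recover their theorems on truncated symmetric algebras and on K\"ahler differentials.
\end{abstract}

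\maketitle

\setcounter{section}{-1}
\section{Introduction}

Restricted Poisson algebras first appeared in the work of Bezrukavnikov and Kaledin \cite{BK} on quantization in positive characteristic. Bao, Ye and Zhang \cite{BYZ} found an equivalent, shorter definition and constructed the basic families of examples. A parallel theory in characteristic $2$ is developed in \cite{BEL}. Our aim is to give a simpler proof of the main existence theorem of \cite{BYZ}.

We fix an arbitrary field $\K$ of characteristic $p\geq 3$. Associative algebras are unital $\K$-algebras, and Poisson algebras are commutative. Results in \cite{BK,BYZ} are numbered as in the arXiv versions.

\begin{definition}\cite[Definition 0.1]{BYZ}\label{def0.1}
A \emph{restricted Poisson structure} on a Poisson algebra $A$ is a $p$-map $f\mapsto\pp f$ of the Lie algebra $(A,\{-,-\})$ such that
\begin{equation}\label{E0.1.1}\tag{E0.1.1}
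\pp{(f^2)}=2f^p\pp f\qquad\text{for all } f\in A.
\end{equation}
\end{definition}

The first examples come from Lie theory \cite[Theorem 0.2]{BYZ}.

\begin{theorem}[Theorem \ref{thm3.3}]\label{thm0.2}
The $p$-map of a restricted Lie algebra $L$ extends uniquely, and naturally in $L$, to restricted Poisson structures on the symmetric algebra $S(L)$ and on its $p$-truncation $s(L)$.
\end{theorem}

This is a consequence of the main theorem \cite[Theorem 0.3]{BYZ}, in which neither the bracket nor the number of variables is constrained.

\begin{theorem}[Theorem \ref{thm3.1}]\label{thm0.3}
Let $A=\K[x_i\mid i\in T]$ be a polynomial algebra with a Poisson bracket. Suppose that $\gamma_i\in A$ satisfy $\ad_{x_i}^p=\ad_{\gamma_i}$ for all $i\in T$. Then $A$ has exactly one restricted Poisson structure with $\pp{x_i}=\gamma_i$ for all $i$.
\end{theorem}

The proof in \cite{BYZ} defines the $p$-map recursively on monomials and extends it by Jacobson's extension theorem. It then verifies a product rule involving a Poisson polynomial $\Phi_p$. This requires two identities for $\Phi_p$ \cite[Lemma 4.5]{BYZ}, which are obtained from Rinehart's theorem, the Poisson enveloping algebra of a free Poisson algebra, and a comparison of two gradings.

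We use none of these tools. Our only inputs are the ordinary Poincar\'e--Birkhoff--Witt (PBW) theorem and the fact that $a\mapsto a^p$ is a $p$-map of any associative algebra. Let $R$ be the Rees algebra, with parameter $t$, of the enveloping algebra of the Lie algebra $A$. It has a natural projection $\pi\colon R\to A$. We put
\[
\pp f=\pi\left(\frac{a^p-z(f)}{t^{p-1}}\right),
\]
where $a\in R$ is a suitable lift of $f$ and $z(f)$ is a central lift of $f^p$. Condition \eqref{E0.1.1} then reduces to factoring a difference of two squares.

The ingredients have known sources. Bezrukavnikov and Kaledin use the expression $(a^p-z(f))/t^{p-1}$ for an algebra that comes with a Frobenius-constant quantization \cite[after Definition 1.9]{BK}. They also pass from squares to products as we do \cite[Lemma 1.3]{BK}. Our central elements are a Rees version of the classical elements $x^p-x^{[p]}$ of an enveloping algebra; see \cite[Chapter V, \S7]{Ja}. For $S(L)$, the Rees algebra of $U(L)$ is a Frobenius-constant quantization, so that case is in substance an instance of \cite{BK}. In Theorem \ref{thm0.3}, however, no quantization of $A$ is given. What we add is that none is needed. The algebra $R$ is always available, and it suffices that $R/tR$ maps onto $A$ and that this map has an algebra section.

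A similar use of central elements proves the remaining theorem of the introduction of \cite{BYZ}, namely \cite[Theorem 0.5]{BYZ}, with ``free'' weakened to ``projective''.

\begin{theorem}[Theorem \ref{thm4.2}]\label{thm0.4}
If $A$ is a restricted Poisson algebra and $\Omega_{A/\K}$ is a projective $A$-module, then $(A,\Omega_{A/\K})$ is a restricted Lie--Rinehart algebra, with
\[
(x\,\dd u)^{[p]}=x^p\,\dd(\pp u)+(x\ad_u)^{p-1}(x)\,\dd u .
\]
\end{theorem}

Section 1 recalls $p$-maps and Section 2 sets up the algebra $R$. Theorems \ref{thm0.3} and \ref{thm0.2} are proved in Section 3. Section 4 contains the proof of Theorem \ref{thm0.4} and is not needed for the other two theorems.

\section{Restricted Lie algebras}

For elements $x,y$ of a Lie algebra, write $\ad_x(y)=[x,y]$ and
\[
\Lambda_p(x,y)=\sum_{i=1}^{p-1}\frac{s_i(x,y)}{i},\qquad\text{where}\quad
\ad_{\tau x+y}^{p-1}(x)=\sum_{i=1}^{p-1}s_i(x,y)\,\tau^{i-1}.
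\]
We need only know that $\Lambda_p$ is a fixed linear combination of Lie monomials, each of which has $p-1$ brackets and involves both $x$ and $y$.

\begin{definition}\label{def1.1}
A \emph{$p$-map} of a Lie algebra $L$ is a map $x\mapsto x^{[p]}$ from $L$ to itself such that, for $x,y\in L$ and $\lambda\in\K$,
\begin{enumerate}
\item $\ad_{x^{[p]}}=\ad_x^p$,
\item $(\lambda x)^{[p]}=\lambda^px^{[p]}$,
\item $(x+y)^{[p]}=x^{[p]}+y^{[p]}+\Lambda_p(x,y)$.
\end{enumerate}
A Lie algebra with a chosen $p$-map is called \emph{restricted}.
\end{definition}

The model for these axioms is the following classical fact.

\begin{lemma}\cite[Chapter V, \S7]{Ja}\label{lem1.2}
In an associative algebra, $a\mapsto a^p$ is a $p$-map for the commutator bracket.
\end{lemma}

\section{Poisson algebras and their Rees algebras}

Let $A$ be any Poisson algebra. Let $U$ be the universal enveloping algebra of the Lie algebra $(A,\{-,-\})$, with canonical map $\iota\colon A\to U$. Let $F_n\subseteq U$ be the span of the products of at most $n$ elements of $\iota(A)$, so that $F_0=\K$. The PBW theorem \cite[Chapter V, \S\S2--3]{Ja} says that $\iota$ induces an isomorphism from the symmetric algebra $S(A)$ of the vector space $A$ onto $\gr U=\bigoplus_n F_n/F_{n-1}$. Set
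\[
R=\bigoplus_{n\geq0}F_nt^n\subseteq U[t],\qquad \wh f=\iota(f)\,t\quad(f\in A).
\]
The algebra $R$ is generated by $t$ and the elements $\wh f$. The element $t$ is central and is not a zero divisor, and $R/tR=\gr U\cong S(A)$ is commutative. Hence
\[
\{a,b\}:=t^{-1}(ab-ba)
\]
defines a $\K[t]$-bilinear Lie bracket on $R$ which is a derivation in each variable. It satisfies $\{\wh f,\wh g\}=\wh{\{f,g\}}$. In $R$, the symbols $\ad$ and $\Lambda_p$ will refer to this bracket, while $[a,b]=ab-ba$.

\begin{lemma}\label{lem2.1}
Let $a,b\in R$.
\begin{enumerate}
\item There is an algebra homomorphism $\pi\colon R\to A$ with $\pi(t)=0$ and $\pi(\wh f)=f$, and it preserves $\{-,-\}$.
\item $[a^p,b]=t^p\ad_a^p(b)$ and $(a+b)^p=a^p+b^p+t^{p-1}\Lambda_p(a,b)$.
\item $(a+tb)^p\equiv a^p\pmod{t^pR}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Compose $R\to R/tR\cong S(A)$ with the algebra homomorphism $S(A)\to A$ that extends the identity of $A$. The equality $\pi\{a,b\}=\{\pi(a),\pi(b)\}$ holds when $a$ and $b$ are among the generators $t,\wh f$. By the Leibniz rule it holds in general.

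(2) Apply Lemma \ref{lem1.2} and replace each commutator by $t\{-,-\}$.

(3) Every monomial of $\Lambda_p(a,tb)$ contains $tb$, so $\Lambda_p(a,tb)\in tR$. Now use (2).
\end{proof}

\section{Restricted structures on polynomial Poisson algebras}

Since $2fg=(f+g)^2-f^2-g^2$ and $p\neq2$, the following holds in any commutative algebra:
\begin{equation}\label{E3.0.1}\tag{E3.0.1}
\text{\emph{a subspace containing $1$ and closed under squaring is a subalgebra.}}
\end{equation}

\begin{theorem}\label{thm3.1}
Let $A=\K[x_i\mid i\in T]$ be a polynomial Poisson algebra, and let $\gamma_i\in A$ satisfy $\ad_{x_i}^p=\ad_{\gamma_i}$ for all $i\in T$. Then there is a unique restricted Poisson structure on $A$ with $\pp{x_i}=\gamma_i$ for all $i$. It satisfies
\begin{equation}\label{E3.1.1}\tag{E3.1.1}
\pp{(f^pg)}=f^{p^2}\pp g\qquad\text{for all } f,g\in A.
\end{equation}
\end{theorem}

\begin{proof}
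Since $R/tR$ is commutative, there is an algebra homomorphism $\sigma\colon A\to R/tR$ with $\sigma(x_i)=\wh x_i+tR$. By a \emph{lift} of $f\in A$ we mean an element of the coset $\sigma(f)$. For example, one obtains a lift by substituting $\wh x_i$ for $x_i$ in $f$, with the factors in any order. (The element $\wh f$ is usually not a lift.) Linear combinations and products of lifts are lifts, and $\pi(a)=f$ for every lift $a$ of $f$.

\smallskip
\emph{Step 1: central lifts of $p$-th powers.}
Put $z_i=\wh x_i^{\,p}-t^{p-1}\wh\gamma_i$. For $g\in A$, Lemma \ref{lem2.1}(2) and the hypothesis give
\[
[z_i,\wh g]=t^p\bigl(\ad_{\wh x_i}^p(\wh g)-\{\wh\gamma_i,\wh g\}\bigr)
=t^p\bigl(\ad_{x_i}^p(g)-\{\gamma_i,g\}\bigr)^{\wedge}=0 .
\]
So $z_i$ is central in $R$. In multi-index notation, define
\[
z\Bigl(\sum_I\lambda_Ix^I\Bigr)=\sum_I\lambda_I^p\,z^I .
\]
Then $z$ is a ring homomorphism from $A$ to the center of $R$, and $z(\lambda f)=\lambda^pz(f)$. Since $z_i$ is a lift of $x_i^p$, the element $z(f)$ is a lift of $f^p$.

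\smallskip
\emph{Step 2: divisibility.}
For a lift $a$ of $f$, put $\delta(a)=a^p-z(f)$. By Lemma \ref{lem2.1}(3), the class of $\delta(a)$ modulo $t^pR$ depends only on $f$. If $a,b$ are lifts of $f,g$ and $\lambda\in\K$, then
\begin{align}
\delta(\lambda a)&=\lambda^p\delta(a),\label{E3.1.2}\tag{E3.1.2}\\
\delta(a+b)&=\delta(a)+\delta(b)+t^{p-1}\Lambda_p(a,b),\label{E3.1.3}\tag{E3.1.3}\\
\delta(a^2)&=a^{2p}-z(f)^2=\bigl(a^p+z(f)\bigr)\,\delta(a).\label{E3.1.4}\tag{E3.1.4}
\end{align}
Hence the set of those $f\in A$ whose lifts satisfy $\delta(a)\in t^{p-1}R$ is a subspace closed under squaring. It contains $1$ and every $x_i$, because $\delta(1)=0$ and $\delta(\wh x_i)=t^{p-1}\wh\gamma_i$. By \eqref{E3.0.1} it is all of $A$.

\smallskip
\emph{Step 3: the $p$-map.}
We may now define
\[
\pp f=\pi\bigl(\delta(a)/t^{p-1}\bigr),\qquad a\text{ a lift of }f .
\]
A change of lift alters $\delta(a)/t^{p-1}$ by an element of $tR\subseteq\ker\pi$, so $\pp f$ is well defined. Clearly $\pp{x_i}=\gamma_i$.

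Divide \eqref{E3.1.2}--\eqref{E3.1.4} by $t^{p-1}$ and apply $\pi$. The first two equations become axioms (2) and (3) of Definition \ref{def1.1}. The third becomes \eqref{E0.1.1}, since $\pi(a^p+z(f))=2f^p$. As $z(f)$ is central,
\[
t^p\{\delta(a)/t^{p-1},b\}=[\delta(a),b]=[a^p,b]=t^p\ad_a^p(b).
\]
Cancelling $t^p$ and applying $\pi$ gives $\{\pp f,g\}=\ad_f^p(g)$, which is axiom (1). This proves existence.

\smallskip
For \eqref{E3.1.1}, note that $z(f)b$ is a lift of $f^pg$ and that $\delta(z(f)b)=z(f)^p\delta(b)$. Again divide by $t^{p-1}$ and apply $\pi$.

For uniqueness, consider the set on which two restricted Poisson structures agree. It is a subspace by Definition \ref{def1.1}(2,3), and it is closed under squaring by \eqref{E0.1.1}. It contains $1$, since \eqref{E0.1.1} forces $\pp 1=0$. By \eqref{E3.0.1}, if it contains the generators then it is all of $A$.
\end{proof}

\begin{example}
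Let $A=\K[x,y]$ with $\{x,y\}=1$, and take $\pp x=\pp y=0$. The element $h=[\wh x,\wh y]=t\,\wh 1$ is central in $R$. The lift $a=\wh x\,\wh y$ of $xy$ satisfies $\wh xa=(a+h)\wh x$, so
\[
z(xy)=\wh x^{\,p}\,\wh y^{\,p}=\prod_{j=0}^{p-1}(a+jh)=a^p-h^{p-1}a .
\]
Thus $\delta(a)=h^{p-1}a$ and $\pp{(xy)}=xy$.
\end{example}

Now let $L$ be a Lie algebra with basis $\{x_i\}_{i\in T}$. Its bracket extends uniquely to a Poisson bracket on $S(L)=\K[x_i\mid i\in T]$. The elements $x_i^p$ are Poisson central, so they generate a Poisson ideal $J$, which does not depend on the basis. The \emph{$p$-truncated symmetric algebra} is the Poisson algebra $s(L)=S(L)/J$.

\begin{theorem}\label{thm3.3}
Let $L$ be a restricted Lie algebra. Each of $S(L)$ and $s(L)$ has a unique restricted Poisson structure with $\pp x=x^{[p]}$ for all $x\in L$. The Poisson maps induced by homomorphisms of restricted Lie algebras preserve these structures.
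\end{theorem}

\begin{proof}
In characteristic $p$ the $p$-th power of a derivation is a derivation. The derivations $\ad_{x_i}^p$ and $\ad_{x_i^{[p]}}$ of $S(L)$ agree on $L$, so they are equal. Theorem \ref{thm3.1} gives a restricted Poisson structure on $S(L)$ with $\pp{x_i}=x_i^{[p]}$. By Definition \ref{def1.1}(2,3), we have $\pp x=x^{[p]}$ for all $x\in L$.

Let $f,g\in S(L)$ and $u=x_i^pg$. By \eqref{E3.1.1},
\[
\pp{(f+u)}-\pp f=x_i^{p^2}\pp g+\Lambda_p(f,u),
\]
and the right side lies in the Poisson ideal $J$. Every element of $J$ is a finite sum of such elements $u$. So the $p$-map descends to $s(L)$, together with all its identities.

Finally, let $\varphi$ be a Poisson homomorphism between restricted Poisson algebras. As in the last paragraph of the proof of Theorem \ref{thm3.1}, the elements $f$ with $\varphi(\pp f)=\pp{\varphi(f)}$ form a subalgebra. Since $L$ generates $S(L)$ and $s(L)$, this gives naturality and, with $\varphi$ the identity, uniqueness.
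\end{proof}

\section{Restricted structures on K\"ahler differentials}

Let $A$ be a Poisson algebra. The module $\Omega=\Omega_{A/\K}$ is a Lie--Rinehart algebra over $A$, with anchor $\alpha(x\,\dd u)=x\ad_u$ and with $[\dd u,\dd v]=\dd\{u,v\}$ \cite[Theorem 3.8]{Hu}. Following \cite[Definition 1.7]{Do}, a $p$-map of $\Omega$ makes $(A,\Omega)$ a \emph{restricted Lie--Rinehart algebra} if
\begin{equation}\label{E4.0.1}\tag{E4.0.1}
\alpha(\omega^{[p]})=\alpha(\omega)^p,\qquad
(x\omega)^{[p]}=x^p\omega^{[p]}+\alpha(x\omega)^{p-1}(x)\,\omega
\end{equation}
for all $x\in A$ and $\omega\in\Omega$.

The enveloping algebra $P$ of $(A,\Omega)$ is generated by the images of an algebra homomorphism $A\to P$ and a Lie homomorphism $\Omega\to P$. In $P$, the product $x\omega$ agrees with the module action, and $[\omega,x]=\alpha(\omega)(x)$. We use the same two classical facts as \cite{BYZ}.

\begin{lemma}\label{lem4.1}
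\begin{enumerate}
\item \textup{\cite[Theorem 3.1]{Ri}} If $\Omega$ is a projective $A$-module, then $A$ and $\Omega$ embed in $P$.
\item \textup{\cite[Lemma 1]{Ho}} In $P$ one has $(x\omega)^p=x^p\omega^p+\alpha(x\omega)^{p-1}(x)\,\omega$.
\end{enumerate}
\end{lemma}

The proof in \cite{BYZ} goes through \cite[Proposition 2.2]{Do}, which extends a $p$-map from an $A$-basis. We use the universal property of $\Omega$ instead.

\begin{theorem}\label{thm4.2}
Let $A$ be a restricted Poisson algebra with $\Omega$ projective over $A$. There is a unique $p$-map of $\Omega$ such that
\begin{equation}\label{E4.2.1}\tag{E4.2.1}
(x\,\dd u)^{[p]}=x^p\,\dd(\pp u)+(x\ad_u)^{p-1}(x)\,\dd u\qquad(x,u\in A),
\end{equation}
and it makes $(A,\Omega)$ a restricted Lie--Rinehart algebra.
\end{theorem}

\begin{proof}
Regard $A$ and $\Omega$ as subspaces of $P$, and put $\zeta(u)=(\dd u)^p-\dd(\pp u)$. For $v\in A$, Lemma \ref{lem1.2} gives
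\[
[\zeta(u),v]=\ad_u^p(v)-\{\pp u,v\}=0,\qquad
[\zeta(u),\dd v]=\dd\bigl(\ad_u^p(v)-\{\pp u,v\}\bigr)=0 .
\]
So $\zeta(u)$ lies in the center $Z$ of $P$. Since $\dd$ is a Lie homomorphism, the $\Lambda_p$-terms in $\zeta(u+v)$ cancel and $\zeta$ is additive. Also $\zeta(\lambda u)=\lambda^p\zeta(u)$. Since $u$ commutes with $\dd u$, condition \eqref{E0.1.1} gives
\[
\zeta(u^2)=(2u\,\dd u)^p-\dd(2u^p\pp u)=2u^p\zeta(u).
\]
Replacing $u$ by $u+v$ yields $\zeta(uv)=u^p\zeta(v)+v^p\zeta(u)$.

The $p$-th powers of elements of $A$ lie in $Z$, so $Z$ is an $A$-module with $x$ acting as $x^p$. We have just shown that $\zeta$ is a $\K$-derivation into this module. Hence there is an additive map $\xi\colon\Omega\to Z$ with $\xi(\dd u)=\zeta(u)$ and $\xi(x\omega)=x^p\xi(\omega)$. Define
\[
\omega^{[p]}=\omega^p-\xi(\omega)\in P .
\]
By Lemma \ref{lem1.2} and these properties of $\xi$, the three identities of Definition \ref{def1.1} hold in $P$. By Lemma \ref{lem4.1}(2), so does the second identity in \eqref{E4.0.1}. For $\omega=\dd u$ the latter is \eqref{E4.2.1}, so $(x\,\dd u)^{[p]}\in\Omega$. The elements $x\,\dd u$ generate $\Omega$ additively. Therefore Definition \ref{def1.1}(3) shows that $\omega^{[p]}\in\Omega$ for all $\omega$, and it also gives uniqueness. Lastly,
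\[
\alpha(\omega^{[p]})(x)=[\omega^{[p]},x]=[\omega^p,x]=\alpha(\omega)^p(x).\qedhere
\]
\end{proof}

\begin{remark}
Condition \eqref{E0.1.1} is assumed in \cite[Theorem 0.5]{BYZ} but omitted when the result is restated as \cite[Theorem 8.2]{BYZ}. It cannot simply be dropped. Give $\K[x]$ the zero bracket and the $p$-map that sends $x^2$ to $x$ and every other power of $x$ to $0$. Then \eqref{E4.2.1} would give $(\dd(x^2))^{[p]}=\dd x$ and $(2x\,\dd x)^{[p]}=0$, although $\dd(x^2)=2x\,\dd x$.
\end{remark}

\end{document}
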